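# Universality beyond the spectrum for random subframes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random subsets of deterministic incoherent tight frames have the same limiting spectrum as subsets of Haar-distributed frames. We study when they also behave like fully random matrices in non-convex optimization and low-temperature statistical mechanics. We give a spectral condition under which an $n\times n$ matrix generated by $n$ independent samples may be replaced by a matrix with independent entries in *every* Lipschitz optimization, max-min, or free energy problem over $e^{O(n)}$ bounded vectors. The condition holds for random submatrices of vanishing relative size of Hadamard matrices, Fourier matrices, and Gram matrices of real equiangular tight frames. Such subframes therefore obey the Parisi formula at all temperatures. It also shows that small random induced subgraphs of Paley and Ramanujan graphs have the maximum cut of an Erdős–Rényi graph, including the Parisi correction. The restriction on the size is sharp: random submatrices of the Walsh–Hadamard matrix are equivalent in this sense to their Haar counterparts if and only if the sampled fraction tends to zero.

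## 1. Introduction and main results

Haikin, Zamir, and Gavish [HZG17] observed that a random subset of a highly structured frame has the spectrum one would expect from a Haar-distributed frame, given by Wachter's MANOVA law. Kunisky [Kun23] proved this for incoherent tight frames, as part of the broader question of how much randomness the limit theorems of random matrix theory require.

Many quantities of interest are not functions of the spectrum. Examples are the maximum cut of a graph, the free energy of a spin glass, and the optimal loss of a binary perceptron. Each involves exponentially many test vectors, and the relevant ones depend on the matrix in a complicated way. The comparison of structured and random matrices in such problems goes back to Marinari, Parisi, and Ritort [MPR94]. Rigorous results have concentrated on convex problems and iterative algorithms.

We treat all of these quantities together. For a function $f$ on a finite set and $\beta\neq0$, write
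$$\mathsf Q_\beta f=\frac1\beta\log\sum_\sigma e^{\beta f(\sigma)},\qquad \mathsf Q_\infty f=\max f,\qquad \mathsf Q_{-\infty}f=\min f .$$

**Definition 1.1 (Games).** A *$(d,\Lambda)$-game* in dimension $n$ consists of:

- non-empty sets $\mathcal C_1,\dots,\mathcal C_d\subset[-1,1]^n$, each of size at most $e^{\Lambda n}$;
- parameters $\beta_1,\dots,\beta_d\in[-\infty,\infty]$ with $|\beta_\ell|\ge1/\Lambda$;
- a real payoff $H(\sigma,h)$, defined for $\sigma\in\prod_\ell\mathcal C_\ell$ and $h\in\mathbb C^{n\times d}$, with $|H(\sigma,h)-H(\sigma,h')|\le\Lambda\|h-h'\|_1$.

We view $\sigma$ as an $n\times d$ matrix. The *value* of the game at an $n\times n$ matrix $J$ is
$$\mathrm{val}(J)=\mathsf Q_{\beta_1}\cdots\mathsf Q_{\beta_d}\,H(\sigma,J\sigma),$$
where $\mathsf Q_{\beta_\ell}$ acts on the column $\sigma_\ell\in\mathcal C_\ell$.

Nothing is assumed about the dependence of $H$ on $\sigma$, so arbitrary priors and constraints are allowed. We require neither convexity nor separability.

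**Definition 1.2 (Equivalence).** Two sequences of random $n\times n$ matrices are *equivalent*, written $J\approx J'$, if for all fixed $d,\Lambda,\delta>0$,
$$\sup_{(d,\Lambda)\text{-games}}\mathbb P\big[\,|\mathrm{val}(J)-\mathrm{val}(J')|>\delta n\,\big]\to0,$$
where $J$ and $J'$ are drawn independently. Rectangular matrices $X$ are compared through their Hermitian dilations $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$.

Equivalence is transitive, and it transfers limit theorems such as the following one. Let $W$ be symmetric with zero diagonal and independent uniform entries $\pm n^{-1/2}$ below the diagonal.

**Theorem 1.3 (Parisi formula [Tal06, CH06]).** *For each $\beta\in(0,\infty]$, the quantity $\frac1n\mathsf Q_\beta(\frac12\sigma^\top W\sigma)$, taken over $\sigma\in\{\pm1\}^n$, converges in probability to a constant given by Parisi's variational formula. For $\beta=\infty$ the constant is $\mathsf P_*\approx0.7632$.*

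### 1.1 A sufficient condition for equivalence

**Definition 1.4 (Sampled matrices).** A random Hermitian matrix $J$ with zero diagonal is *sampled* if there are independent random variables $x_1,\dots,x_n$ and $(\omega_{ij})_{i>j}$, with values in standard Borel spaces, such that each $J_{ij}$ with $i>j$ is a function of $(x_i,x_j,\omega_{ij})$. For a bounded real random variable $Z$, set
$$\|Z\|_{ij}=\sup\big\{\mathbb E[Zf(x_i)g(x_j)]:\ \mathbb Ef(x_i)^2\le1,\ \mathbb Eg(x_j)^2\le1\big\}.$$
This is the $L^2$ operator norm of the kernel $\mathbb E[Z\mid x_i,x_j]$.

For $z\in\mathbb C$ and $\mu\in\mathbb Z_{\ge0}^2$, write $z^\mu=(\operatorname{Re}z)^{\mu_1}(\operatorname{Im}z)^{\mu_2}$ and $|\mu|=\mu_1+\mu_2$. Our main result is the following.

**Theorem 1.5.** *Let $J$ be a sampled matrix. Let $G$ be Hermitian with zero diagonal and independent centered entries below the diagonal. Suppose that, for a constant $C_0$ and all $i\ne j$, almost surely*
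$$|J_{ij}|,\,|G_{ij}|\le C_0,\qquad \mathbb E\big[|J_{ij}|^2\mid x_i\big],\ \mathbb E|G_{ij}|^2\le \frac{C_0^2}{n},\tag{1}$$
*and that, for each fixed $\mu\ne0$,*
$$\varepsilon_\mu:=n\max_{i\ne j}\big\|J_{ij}^\mu-\mathbb EG_{ij}^\mu\big\|_{ij}\to0 .\tag{2}$$
*Then $J\approx G$.*

If all entries are uniformly $o(1)$, then (2) needs checking only for $|\mu|\le2$. Indeed, for $|\mu|\ge2$ the Schur test and (1) give
$$\varepsilon_\mu\le2C_0^2\,b^{|\mu|-2},\tag{3}$$
where $b$ bounds all entries of $J$ and $G$.

Taking the $x_i$ constant recovers universality among matrices with independent entries. For example, $W$ is equivalent to the Gaussian matrix with the same variances, whose entries are bounded by 1 with high probability.

### 1.2 Frames, Fourier matrices, and expanders

Below, $S$ is a uniformly random sequence of $n$ distinct elements of $[N]$, and $K_S$ is the corresponding principal submatrix of $K$.

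**Theorem 1.6.** *Let $K$ be a deterministic real symmetric $N\times N$ matrix. Suppose that $\max_{x,y}|K_{xy}|=o(\sqrt n)$, that $\max_x\sum_yK_{xy}^2=O(N)$, and that*
$$\|K\|=o(N/\sqrt n),\qquad \|K\circ K-\mathbf 1\mathbf 1^\top\|=o(N).$$
*Then $K_S/\sqrt n\approx W$.*

We point out two special cases.

1. Let $V\in\mathbb R^{M\times N}$ be an equiangular tight frame. Then $V^\top V=I+cK$, where $c^2=\frac{N-M}{M(N-1)}$ and $K$ has entries $\pm1$ off the diagonal. Since $V^\top V$ has eigenvalues $0$ and $N/M$, we have $\|K\|\le N/\sqrt{\min\{M,N-M\}}$. The theorem applies whenever $n=o(\min\{M,N-M\})$.
2. For a symmetric Hadamard or conference matrix, the theorem applies whenever $n=o(N)$.

In both cases Theorem 1.3 holds with $K_S/\sqrt n$ in place of $W$, at every temperature. These matrices use at most $n\log_2N$ bits of randomness, against $\binom n2$ for $W$.

**Theorem 1.7.** *Let $F$ be the Fourier matrix $(e^{2\pi\mathrm ixy/N})_{x,y}$ or a real Hadamard matrix of order $N$. Choose $n_1$ distinct rows and $n_2$ distinct columns uniformly and independently, where $n_1,n_2\to\infty$ and $n=n_1+n_2=o(N)$. The resulting submatrix of $F/\sqrt n$ is equivalent to a matrix of independent centered Gaussians of variance $1/n$, complex in the first case and real in the second.*

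Theorem 1.5 also covers sparse matrices.

**Theorem 1.8.** *Let $\Gamma$ be a $\Delta$-regular graph on $N$ vertices with adjacency matrix $A$. Let $p=\Delta/N\le\frac12$ and $\lambda=\|A-p\mathbf 1\mathbf 1^\top\|$. Suppose that $np$ is bounded away from zero and that*
$$\frac nN\cdot\frac{\lambda^2}{\Delta}\to0 .\tag{4}$$
*Put $s=\sqrt{np(1-p)}$. Then $(A_S-p(\mathbf 1\mathbf 1^\top-I))/s$ is equivalent to the same normalization of the adjacency matrix of the Erdős–Rényi graph $\mathcal G(n,p)$. In particular, with high probability:*

1. *If $np\to\infty$, then $\mathrm{MaxCut}(\Gamma[S])=\frac12|E(\Gamma[S])|+\big(\frac12\mathsf P_*+o(1)\big)ns$.*
2. *If $np$ is bounded, then the independence number and maximum cut of $\Gamma[S]$ are within $o(n)$ of those of $\mathcal G(n,p)$.*

For Paley graphs and non-bipartite Ramanujan graphs, $\lambda=O(\sqrt\Delta)$, and (4) says only that $n=o(N)$.

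### 1.3 Failure in the MANOVA regime

When $n/N\to\alpha>0$, the spectrum is no longer semicircular, and the natural comparison is with a Haar frame. One might expect the agreement of spectra in [Kun23] to extend to an equivalence. This fails for every $\alpha>0$.

Let $N=2^k$ and $U=N^{-1/2}((-1)^{x\cdot y})_{x,y\in\mathbb F_2^k}$. Then $\frac12(I+U)$ is the Gram matrix of an incoherent tight frame in dimension $N/2$. Conjugating by a Haar orthogonal matrix $O$ gives the Gram matrix of the Haar frame.

**Theorem 1.9.** *Suppose that $n\gg\log N$ and $n/N\to\alpha\in[0,1]$. Then*
$$\sqrt{N/n}\;U_S\approx\sqrt{N/n}\;(OUO^\top)_S\qquad\text{if and only if}\qquad\alpha=0 .$$

### 1.4 Related work

**Structured matrices.** MANOVA limits for structured frames were proved in [Far11, MMP21, Kun23]. Beyond the spectrum, universality for nearly deterministic matrices is known for approximate message passing [DLS23, WZF24] and for strongly convex regularized regression [DSL24]. Those results allow proportional sampling, but they rest on tracking an iterative algorithm. We are not aware of an earlier result determining low-temperature free energies for random subframes throughout the range of Theorem 1.6.

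**Lindeberg methods.** Free energy universality for independent entries is classical [CH06], and the maximum cut of sparse Erdős–Rényi graphs was found in [DMS17]. The closest precedent for our comparison argument is that of Montanari and Saeed [MS22]. They treat non-convex empirical risk minimization with independent rows, assuming that a row is sub-Gaussian and approximately Gaussian in every feasible direction. Our rows are dependent and need not be uniformly sub-Gaussian, and our main task is to prove a statement of the latter kind (Proposition 2.2). We borrow from the cavity method and [MS22] the exchange of one row at a time and the polynomial approximation of the logarithm. Performing Lindeberg exchanges in a random order is also a known device; see [DZ20].

**Sampling and pseudorandomness.** Cut norms of random submatrices were bounded in [AFKK03, RV07]. Such estimates do not identify constants like $\mathsf P_*$, but Section 3 follows the symmetrization approach of [RV07]. Sampling is known to make pseudorandom objects behave like random ones for the giant component [Kri16] and for local properties of linear codes [GM22]. Definition 1.2 is related to action convergence [BS22], which also compares matrices through their action on bounded vectors.

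### 1.5 Open problems

1. Theorem 1.9 does not exclude universality for particular games at fixed $\alpha>0$. Do the two matrices there have the same Ising ground state energy when $\alpha$ is small? Our results show only that the normalized difference vanishes as $\alpha\to0$.
2. Find the rate of convergence in Theorem 1.5. Our argument gives a very weak one.
3. Extend Theorem 1.5 to tensors and hypergraphs.

### 1.6 Notation

Limits are taken as $n\to\infty$. We write $\|\cdot\|_1$ for the sum of the moduli of the entries, $\circ$ for the entrywise product, and $\|\cdot\|$ for the operator or Hilbert space norm. For $a,z\in\mathbb C$ we put $a\cdot z=\operatorname{Re}(\bar az)$. The $\xi_j$ are independent uniform signs, independent of everything else. The strictly lower triangular part of $J$ is $J^<$.

Each $\mathsf Q_\beta$ is monotone and commutes with adding constants. Changing a payoff uniformly by at most $t$ therefore changes the value by at most $t$.

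### 1.7 Organization

Section 2 proves a limit theorem for one row of $J$ that holds simultaneously for all bounded coefficient vectors. Section 3 controls the large entries of $J\sigma$. Section 4 combines these to prove Theorem 1.5. Section 5 proves Theorems 1.6–1.8, and Section 6 proves Theorem 1.9.

In Sections 2–4 we assume the hypotheses of Theorem 1.5. By rescaling we take $C_0=1$.

## 2. A uniform limit theorem for one row

### 2.1 Background on symmetrization

We use the following form of the standard symmetrization and contraction inequalities [LT91].

**Lemma 2.1.** *Let $Z_1,\dots,Z_m$ be independent bounded random vectors in a real separable Hilbert space. Let $t$ range over a bounded set, on which $c$ is a bounded function. Then*
$$\mathbb E\sup_t\Big[\sum_j|\langle t,Z_j\rangle|-2c(t)\Big]\le\sup_t\Big[\sum_j\mathbb E|\langle t,Z_j\rangle|-c(t)\Big]+\mathbb E\sup_t\Big[2\Big\langle t,\sum_j\xi_jZ_j\Big\rangle-c(t)\Big].$$

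*Proof.* After subtracting the expectations, it remains to bound
$$\mathbb E\sup_t\Big[\sum_j\big(|\langle t,Z_j\rangle|-\mathbb E|\langle t,Z_j\rangle|\big)-c(t)\Big].$$
Replace the inner expectations by independent copies, insert the signs $\xi_j$, and split the supremum into two equal halves. This gives the bound $\mathbb E\sup_t[2\sum_j\xi_j|\langle t,Z_j\rangle|-c(t)]$. The absolute values may then be removed one at a time, because any bounded real functions $b,z$ satisfy
$$\sup(b+|z|)+\sup(b-|z|)\le\sup_{t,t'}\big[b(t)+b(t')+|z(t)-z(t')|\big]=\sup(b+z)+\sup(b-z).\qquad\square$$

### 2.2 The weighted recursion

**Proposition 2.2.** *For each fixed $\theta>0$,*
$$\max_{k\le n}\ \mathbb E\sup_{|a_j|\le\theta}\left|\,\mathbb E\Big[e^{\mathrm i\sum_{j<k}a_j\cdot J_{kj}}\,\Big|\,x_1,\dots,x_{k-1}\Big]-\mathbb E\,e^{\mathrm i\sum_{j<k}a_j\cdot G_{kj}}\right|\to0 .$$

The supremum is inside the expectation, so the coefficients may depend on $x_1,\dots,x_{k-1}$. For example, given $n=o(N)$ random rows of a Hadamard matrix, all $2^n$ of their normalized signed sums have approximately Gaussian value distribution at once. The proof inserts an arbitrary $L^2$ weight into the statement, after which symmetrization yields a closed recursion.

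*Proof.* Fix $k$ and write $v=x_k$. Inner products are in the real space $L^2(v)$, and $\mathbb E_v$ integrates over $v$ alone. For $j\ne k$ let
$$Z_j^\mu=\mathbb E[J_{kj}^\mu\mid x_j,v]-\mathbb EG_{kj}^\mu,$$
a random element of $L^2(v)$ determined by $x_j$. By (2) and (1), for every deterministic $t\in L^2(v)$,
$$\mathbb E|\langle t,Z_j^\mu\rangle|\le\frac{\varepsilon_\mu}n\|t\|,\qquad \mathbb E\big[(Z_j^\mu)^2\mid v\big]\le\frac4n .\tag{5}$$

Put $\phi_j=\mathbb E[e^{\mathrm ia_j\cdot J_{kj}}\mid x_j,v]$ and $\psi_j=\mathbb Ee^{\mathrm ia_j\cdot G_{kj}}$. Both have modulus at most 1, and
$$\phi_j-\psi_j=\sum_{\mu\ne0}\frac{\mathrm i^{|\mu|}a_j^\mu}{\mu_1!\,\mu_2!}Z_j^\mu .\tag{6}$$
Let $c_\mu=\theta^{|\mu|}/(\mu_1!\mu_2!)$ and $\bar\varepsilon=\sum_{\mu\ne0}c_\mu\varepsilon_\mu$. Then $\sum c_\mu\le e^{2\theta}$. By (2), (3), and dominated convergence, $\bar\varepsilon\to0$.

For $I\subseteq[n]\setminus\{k\}$ write $\phi_I=\prod_{j\in I}\phi_j$, and likewise $\psi_I$. Define
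$$D_m=\max_{|I|=m}\ \sup_{\|w\|\le1}\ \mathbb E\sup_a\big|\mathbb E_v[w(\phi_I-\psi_I)]\big|,$$
where $w\in L^2(v)$ is deterministic. Then $D_0=0$ and $D_m\le2$. The quantity in the proposition for row $k$ is at most $D_{k-1}$, by taking $w=1$.

Telescope $\phi_I-\psi_I$ along an ordering of $I$, average over all orderings, and use (6). This gives
$$\big|\mathbb E_v[w(\phi_I-\psi_I)]\big|\le\sum_{r=0}^{m-1}\frac1{m-r}\ \operatorname*{avg}_{A\subset I,\,|A|=r}\ \sum_{\mu\ne0}c_\mu\sum_{j\in I\setminus A}\big|\mathbb E_v[w\phi_AZ_j^\mu]\big| .\tag{7}$$

Fix $A$ and $\mu$, and put $q=m-r$. Conditionally on $x_A=(x_j)_{j\in A}$, apply Lemma 2.1 with $c=0$ to the vectors $(Z_j^\mu)_{j\in I\setminus A}$. Here $t$ ranges over the functions $\operatorname{Re}(w\phi_A)$ as $a$ varies. These have norm at most 1, so the first term in the lemma is at most $q\varepsilon_\mu/n$.

For the second term put $w'=\sum_{j\in I\setminus A}\xi_jZ_j^\mu$. Then
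$$|\langle t,w'\rangle|\le|\langle w,w'\rangle|+\big|\mathbb E_v[ww'(\phi_A-\psi_A)]\big| .$$
By (5), we have $\mathbb E|\langle w,w'\rangle|\le q\varepsilon_\mu/n$ and $\mathbb E\|ww'\|^2\le4q/n$. The new weight $ww'$ is independent of $x_A$. Conditioning on it and using the definition of $D_r$, we obtain
$$\mathbb E\sup_t|\langle t,w'\rangle|\le q\varepsilon_\mu/n+2\sqrt{q/n}\,D_r .$$
The imaginary part is handled in the same way. Altogether,
$$\mathbb E\sup_a\sum_{j\in I\setminus A}\big|\mathbb E_v[w\phi_AZ_j^\mu]\big|\le6q\varepsilon_\mu/n+8\sqrt{q/n}\,D_r .$$
Substituting into (7) yields
$$D_m\le6\bar\varepsilon+8e^{2\theta}\sum_{r=0}^{m-1}\frac{D_r}{\sqrt{n(m-r)}} .\tag{8}$$

Let $\kappa=256\pi e^{4\theta}$ and $D^*=\max_me^{-\kappa m/n}D_m$. We have
$$\sum_{q\ge1}\frac{e^{-\kappa q/n}}{\sqrt{nq}}\le\int_0^\infty\frac{e^{-\kappa u}}{\sqrt u}\,du=\frac1{16e^{2\theta}},$$
so (8) gives $D^*\le6\bar\varepsilon+\frac12D^*$. Hence $D_m\le12e^\kappa\bar\varepsilon\to0$, uniformly in $m$ and $k$. $\square$

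## 3. Large entries of matrix-vector products

For a matrix $X$ and $R>0$, define
$$\mathrm{tail}_R(X)=\max_{\sigma}\sum_i\big(|(X\sigma)_i|-R\big)_+,$$
where $\sigma$ ranges over real vectors with entries in $[-1,1]$. This quantity is subadditive:
$$\mathrm{tail}_{R+R'}(X+X')\le\mathrm{tail}_R(X)+\mathrm{tail}_{R'}(X').\tag{9}$$

**Proposition 3.1.** *Suppose that $\varepsilon:=\max_{|\mu|=1}\varepsilon_\mu\le1$. For an absolute constant $C$ and every $R>0$,*
$$\mathbb E\,\mathrm{tail}_R(J^<),\quad\mathbb E\,\mathrm{tail}_R(J)\ \le\ Cn\big(R^{-1}+\sqrt\varepsilon\big).$$
*The same bounds hold for $G$ with $\varepsilon=0$.*

*Proof.* The statement for $G$ is the case of constant $x_i$. We first treat one block. Let $I,I'$ be disjoint sets of size at most $m\le n$, and let $X$ be the real or imaginary part of the $I\times I'$ block of $J$. We claim that
$$\mathbb E\,\mathrm{tail}_R(X)\le\frac{3m^2}{nR}+6m\sqrt{\varepsilon m/n}.\tag{10}$$

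*Covariance of a column.* Fix $j\in I'$. For $i\in I$ let $Z_i=\mathbb E[X_{ij}\mid x_i,x_j]$, viewed in $L^2(x_j)$. These vectors are independent, with $\|Z_i\|^2\le1/n$ and $\mathbb E|\langle t,Z_i\rangle|\le\varepsilon\|t\|/n$. Define
$$E_j=\max_{y\in[-1,1]^I}\sum_{i\ne i'}y_iy_{i'}\langle Z_i,Z_{i'}\rangle\ge0 .$$
Then $\|\sum_iy_iZ_i\|\le\sqrt{1+E_j}$ for all such $y$. Averaging over all subsets $A\subseteq I$ gives
$$E_j\le4\operatorname*{avg}_A\ \max_y\sum_{i\in I\setminus A}\Big|\Big\langle\sum_{i'\in A}y_{i'}Z_{i'},Z_i\Big\rangle\Big| .$$
Apply Lemma 2.1 conditionally on $x_A$. The expectation of its first term is at most $\frac{\varepsilon m}n\sqrt{1+\mathbb EE_j}$. The expectation of its second term is at most
$$2\sum_{i'\in A}\mathbb E\Big|\Big\langle Z_{i'},\sum_{i\in I\setminus A}\xi_iZ_i\Big\rangle\Big|\le\frac{2\varepsilon m}n .$$
Thus $\mathbb EE_j\le\frac{4\varepsilon m}n(\sqrt{1+\mathbb EE_j}+2)$. Since $\varepsilon m/n\le1$, this forces $\sqrt{1+\mathbb EE_j}<6$, and therefore $\mathbb EE_j\le32\varepsilon m/n$.

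*One block.* Writing $X_j$ for the columns of $X$, duality gives
$$\mathrm{tail}_R(X)=\max_{y\in[-1,1]^I}\Big[\sum_{j\in I'}|\langle y,X_j\rangle|-R\|y\|_1\Big].$$
Given $x_I$, the columns are independent and $\mathbb E[\langle y,X_j\rangle^2\mid x_I]\le\|y\|_1/n+E_j$. Apply Lemma 2.1 conditionally, with $c(y)=\frac R2\|y\|_1$. Its first term is at most
$$\max_{u\ge0}\Big[m\sqrt{u/n}-\frac{Ru}2\Big]+\sum_j\sqrt{E_j}=\frac{m^2}{2nR}+\sum_j\sqrt{E_j}.$$
For the second, let $z_i=\sum_j\xi_jX_{ij}$, so that $\mathbb Ez_i^2\le m/n$. Using $(u-c)_+\le u^2/(4c)$, its expectation is
$$\sum_i\mathbb E\,(2|z_i|-R/2)_+\le\frac{2m^2}{nR}.$$
This proves (10).

*The triangle.* Number the indices $0,\dots,n-1$, and group the pairs $i>j$ by the highest binary digit $\ell$ at which they differ. With $m=2^\ell<n$, group $\ell$ consists of at most $n/m$ blocks of the above kind, having disjoint row sets. Apply (10) to these blocks with $R_\ell=\frac R4\sqrt{m/n}$. Since $\sum_\ell\sqrt{2^\ell/n}<4$, we have $\sum_\ell R_\ell\le R$, and (9) gives
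$$\mathbb E\,\mathrm{tail}_R(\operatorname{Re}J^<)\le\sum_\ell n\sqrt{2^\ell/n}\,\Big(\frac{12}R+6\sqrt\varepsilon\Big)\le n\Big(\frac{48}R+24\sqrt\varepsilon\Big).$$
The same argument applies to the imaginary part and to the upper triangle. Another use of (9) finishes the proof. $\square$

## 4. Equivalence to independent entries

### 4.1 Polynomial approximation of values

**Lemma 4.1.** *Let $\mathcal V=\mathsf Q_{\beta_1}\cdots\mathsf Q_{\beta_r}$ act on functions on a product $\mathcal Z$ of $r$ finite sets, where $1/B\le|\beta_\ell|\le B$. For all $\rho,\delta>0$ there is $C_1=C_1(r,B,\rho,\delta)$ with the following property. For every $f:\mathcal Z\to\mathbb R$ there is a polynomial $P$ in the variables $(u(\zeta))_{\zeta\in\mathcal Z}$, whose degree and sum of absolute coefficients are at most $C_1$, such that*
$$|\mathcal V(f+u)-\mathcal V(f)-P(u)|\le\delta\qquad\text{whenever }\|u\|_\infty\le\rho .$$

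*Proof.* Put $f_{r+1}=f$ and $f_\ell=\mathsf Q_{\beta_\ell}f_{\ell+1}$. Let $u_\ell$ be the change in $f_\ell$ when $f$ is replaced by $f+u$. Then $|u_\ell|\le\rho$, $u_{r+1}=u$, and
$$u_\ell=\frac1{\beta_\ell}\log\sum_{\zeta_\ell}\pi_\ell\,e^{\beta_\ell u_{\ell+1}},$$
where $\pi_\ell=e^{\beta_\ell(f_{\ell+1}-f_\ell)}$ is a probability vector in $\zeta_\ell$ that does not depend on $u$.

We may assume $\delta\le1$, and we induct downward on $\ell$. Suppose each value of $u_{\ell+1}$ has been approximated by a polynomial to within $(r-\ell)\delta/r$. Substituting these approximations changes the right-hand side by at most the same amount. The arguments of $\exp$ and $\log$ lie in compact intervals depending only on $B$ and $\rho$, the latter inside $(0,\infty)$. We may therefore replace both functions by fixed polynomials at a further cost of $\delta/r$.

The sum of absolute coefficients is a submultiplicative norm, so its bound is preserved by averaging against $\pi_\ell$. The resulting constants are thus independent of $f$ and $|\mathcal Z|$. $\square$

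### 4.2 Sufficient condition: Proof of Theorem 1.5

Fix $d,\Lambda$ and $\eta>0$, and take $G$ independent of all the variables defining $J$. Every estimate below is uniform over $(d,\Lambda)$-games. We first make three modifications of the game. Each changes its value at both $J$ and $G$ by at most $\eta n+o(n)$ in $L^1$.

**Step 1: a payoff affine in the matrix.** Let $R$ be a large integer. Let $\tau$ range over the $n\times d$ matrices whose real and imaginary parts have entries in $R^{-1}\mathbb Z\cap[-R,R]$. Let $y$ range over $\{\pm1\pm\mathrm i\}^{n\times d}$. Define
$$\widetilde H(\sigma,h)=\max_\tau\min_y\Big[H(\sigma,\tau)+\Lambda\sum_{k,\ell}y_{k\ell}\cdot(h_{k\ell}-\tau_{k\ell})\Big].$$
The inner minimum equals $H(\sigma,\tau)-\Lambda\|\operatorname{Re}(h-\tau)\|_1-\Lambda\|\operatorname{Im}(h-\tau)\|_1$. The Lipschitz condition gives $\widetilde H\le H$. Taking $\tau$ nearest to $J\sigma$ gives
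$$0\le H(\sigma,J\sigma)-\widetilde H(\sigma,J\sigma)\le4\Lambda d\,\big(n/R+\mathrm{tail}_R(J)\big).$$
By Proposition 3.1 this error is acceptable for large $R$.

We now have a game with $d+2$ moves $\zeta=(\sigma_1,\dots,\sigma_d,\tau,y)\in\mathcal Z$, where $\log|\mathcal Z|=O_{d,\Lambda,R}(n)$. Since $J$ is Hermitian, its payoff is
$$f_0(\zeta)+\sum_{k=1}^nY_k^J(\zeta),\qquad Y_k^J(\zeta)=\sum_{j<k}a_{kj}(\zeta)\cdot J_{kj}.$$
Here $f_0$ is deterministic, and $a_{kj}=\Lambda\sum_\ell(y_{k\ell}\sigma_{j\ell}+\bar y_{j\ell}\sigma_{k\ell})$ satisfies $|a_{kj}|\le3\Lambda d$.

**Step 2: bounded contributions from each row.** We have
$$|Y_k^J|\le\Lambda\sum_\ell\Big(\sqrt2\,|(J^<\sigma_\ell)_k|+|(J^<\operatorname{Re}y_\ell)_k|+|(J^<\operatorname{Im}y_\ell)_k|\Big).$$
With $R_0=4\Lambda dR$, it follows that $\sum_k(|Y_k^J|-R_0)_+\le4\Lambda d\,\mathrm{tail}_R(J^<)$ for every $\zeta$.

Let $\chi(u)=\rho\sin(u/\rho)$ with $\rho\ge1$. Then
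$$|u-\chi(u)|\le\frac{R_0^3}{6\rho^2}+2(|u|-R_0)_+ .$$
Choosing first $R$ and then $\rho$ large, we may replace the payoff by
$$f^J=f_0+\sum_k\chi(Y_k^J).$$
We define $f^G$ in the same way.

**Step 3: finite temperatures.** Replace each parameter with $|\beta_\ell|>B$, including those of the two new moves, by $B\operatorname{sign}\beta_\ell$. This changes the value by at most $B^{-1}\log|\mathcal Z|$, which is at most $\eta n$ for a large constant $B\ge\Lambda$. Call the resulting operator $\mathcal V$. It remains to compare $\mathcal V(f^J)$ with $\mathcal V(f^G)$.

**Step 4: exchanging the rows.** Let $z_0=\frac1n\mathbb E\,\mathcal V(f^G)$ and $g(z)=\sqrt{\eta^2+(z-z_0)^2}$. Then $|g'|\le1$ and $|g''|\le1/\eta$. For each $k$ put
$$f^{(k)}=f_0+\sum_{i<k}\chi(Y_i^J)+\sum_{i>k}\chi(Y_i^G),\qquad u=\chi(Y_k^J),\qquad u'=\chi(Y_k^G).$$
Let $\mathcal F_k$ be generated by $x_1,\dots,x_{k-1}$, the $\omega_{ij}$ with $j<i<k$, and the rows of $G^<$ with index greater than $k$. The function $f^{(k)}$ is $\mathcal F_k$-measurable. Since $|u|,|u'|\le\rho$, Taylor expansion around $\mathcal V(f^{(k)})/n$ gives
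$$\Big|\mathbb Eg\Big(\frac{\mathcal V(f^{(k)}+u)}n\Big)-\mathbb Eg\Big(\frac{\mathcal V(f^{(k)}+u')}n\Big)\Big|\le\frac1n\,\mathbb E\Big|\mathbb E\big[\mathcal V(f^{(k)}+u)-\mathcal V(f^{(k)}+u')\mid\mathcal F_k\big]\Big|+\frac{\rho^2}{\eta n^2}.\tag{11}$$

Fix $\delta>0$ and, conditionally on $\mathcal F_k$, apply Lemma 4.1 to $f^{(k)}$. Expanding the sines, a monomial of degree at most $C_1$ in $u$ becomes a linear combination of terms
$$\exp\Big(\mathrm i\sum_{j<k}a_j\cdot J_{kj}\Big),\qquad|a_j|\le3\Lambda dC_1,$$
with total absolute weight at most $\rho^{C_1}$. The same monomial in $u'$ is the same combination with $G$ in place of $J$.

The conditional expectation of each displayed term given $\mathcal F_k$ depends only on $x_1,\dots,x_{k-1}$, and row $k$ of $G^<$ is independent of $\mathcal F_k$. By Proposition 2.2, the first term on the right of (11) is therefore at most $(2\delta+C_1\rho^{C_1}o(1))/n$, uniformly in $k$.

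Summing (11) over $k$ telescopes from $f^G$ to $f^J$. Letting $n\to\infty$ and then $\delta\to0$, we get
$$\mathbb Eg\big(\mathcal V(f^J)/n\big)=\mathbb Eg\big(\mathcal V(f^G)/n\big)+o(1).$$
The rows of $G^<$ are independent, and each affects $\mathcal V(f^G)$ by at most $2\rho$. The Efron–Stein inequality gives $\operatorname{Var}\mathcal V(f^G)\le2\rho^2n$, so both expectations above are at most $\eta+o(1)$. Since $g(z)\ge|z-z_0|$,
$$\mathbb E|\mathcal V(f^J)-\mathcal V(f^G)|\le2\eta n+o(n).$$
Adding the errors from Steps 1–3 gives $\mathbb E|\mathrm{val}(J)-\mathrm{val}(G)|\le8\eta n+o(n)$. As $\eta$ is arbitrary, the theorem follows. $\square$

## 5. Applications to deterministic matrices

### 5.1 Sampling without replacement

Suppose that $J_{ij}=B_{x_ix_j}$ for $i\neq j$, where $B$ is a deterministic Hermitian matrix. Each $x_i$ is uniform on a prescribed *pool* of $N$ indices. We allow one pool or two disjoint pools, each used by at least two values of $i$.

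**Lemma 5.1.** *Suppose that $J$ and $G$ satisfy the hypotheses of Theorem 1.5 and that $n=o(N)$. Let $J'$ be defined like $J$, but with the indices sampled without replacement. Then $J'\approx G$.*

*Proof.* Draw an independent copy $x_1',\dots,x_n'$ of the indices, and let $\widehat J$ be the sampled matrix on all $2n$ points. After rescaling, Proposition 3.1 applies to $\widehat J$.

If a pool is used by $m$ of the $x_i$, then the expected number of coincident pairs among its $2m$ points is at most $2m^2/N=o(m)$. With high probability, then, only $r=o(n)$ of the $x_i$ repeat an earlier value, and the $x_i'$ supply enough new values in each pool to replace them. Make these replacements in order of appearance. The procedure commutes with permutations of each pool. Conditionally on its success, it therefore produces a uniform sample without replacement.

Under this coupling, $J$ and $J'$ are submatrices of $\widehat J$ that agree outside $r$ rows and columns. For $y,\sigma\in[-1,1]^n$, the number $y^\top(J-J')\sigma$ is thus a sum of four terms $\pm\hat y^\top\widehat J\hat\sigma$, where $\hat y,\hat\sigma\in[-1,1]^{2n}$ and one of the two has at most $r$ non-zero entries. Each term has modulus at most $Rr+\mathrm{tail}_R(\widehat J)$.

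Taking $R$ large shows that $\max_\sigma\|(J-J')\sigma\|_1=o(n)$ in probability. All values at $J$ and $J'$ are therefore within $o(n)$. $\square$

Diagonal entries that are uniformly $o(1)$ also change values by only $o(n)$, and we ignore them below. Note that an $N\times N$ matrix $B$, viewed as a kernel for the uniform measure, has operator norm $\|B\|/N$.

### 5.2 Application to frames: Proofs of Theorems 1.6 and 1.7

*Proof of Theorem 1.6.* The condition on $K\circ K$ gives $\sum_{x,y}K_{xy}^2=(1+o(1))N^2$. Hence $\|K\|^2\ge(1+o(1))N$, and so $n=o(N)$.

Take $B=K/\sqrt n$ and $G=W$. Condition (1) holds by assumption, and all terms of (2) with $\mu_2>0$ vanish. Moreover,
$$\varepsilon_{(1,0)}=\frac{\sqrt n\,\|K\|}N\to0,\qquad\varepsilon_{(2,0)}=\frac{\|K\circ K-\mathbf 1\mathbf 1^\top\|}N\to0 .$$
The higher moments are covered by (3), and Lemma 5.1 applies. $\square$

*Proof of Theorem 1.7.* Let $B$ be the Hermitian dilation of $F/\sqrt n$, with the rows and the columns as the two pools. Let $G$ be the dilation of a matrix with independent entries of modulus $n^{-1/2}$, having uniform phases in the Fourier case and uniform signs in the Hadamard case.

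Since $\|F\|=\sqrt N$, we have $\varepsilon_\mu\le\sqrt{n/N}$ for $|\mu|=1$. For $|\mu|=2$, we have $\varepsilon_\mu=0$ in the Hadamard case. In the Fourier case the centered kernels are, up to sign, the real and imaginary parts of $(F\circ F)/(2n)$. The columns of $F\circ F$ are columns of $F$, each occurring at most twice. Thus $\|F\circ F\|\le\sqrt{2N}$ and $\varepsilon_\mu=O(N^{-1/2})$.

By (3) and Lemma 5.1, the submatrix is equivalent to $G$. The Gaussian matrix is also equivalent to $G$. To see this, set its entries of modulus greater than 1 to zero, which with high probability changes nothing, and apply Theorem 1.5 with constant $x_i$. $\square$

### 5.3 Application to expanders: Proof of Theorem 1.8

Computing the Frobenius norm gives $\lambda^2\ge\Delta(1-p)$, so (4) implies $n=o(N)$. Take $B=(A-p\mathbf 1\mathbf 1^\top)/s$, and let $G$ be the normalized Erdős–Rényi matrix. All entries are bounded by $1/s=O(1)$. Regularity gives $\mathbb E[J_{ij}^2\mid x_i]=1/n$, so (1) holds. Next,
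$$\varepsilon_{(1,0)}^2=\Big(\frac{n\lambda}{Ns}\Big)^2=\frac{n\lambda^2}{N\Delta(1-p)}\to0 .$$
The variables $J_{ij}$ and $G_{ij}$ take the same two values, and any function on two points is affine. Hence $J_{ij}^m-\mathbb EG_{ij}^m=c_mJ_{ij}$ with $|c_m|\le ms^{1-m}$. This gives (2), and Lemma 5.1 proves the equivalence.

From now on write $A_S=sJ+p(\mathbf 1\mathbf 1^\top-I)$. The cut defined by $\sigma\in\{\pm1\}^n$ has size
$$\frac12|E(\Gamma[S])|+\frac s4\Big[-\sigma^\top J\sigma-\frac ps\big((\mathbf 1^\top\sigma)^2-n\big)\Big].$$
The bracket is an admissible payoff, and $p/s\le n^{-1/2}$.

If $np\to\infty$, then $G\approx W$ by Theorem 1.5 and (3), so we may maximize the bracket with $W$ in place of $J$. The second term in the bracket is always at most $\sqrt n$. The law of $W$ is invariant under conjugation by diagonal sign matrices, so a uniformly chosen maximizer of $-\sigma^\top W\sigma$ is uniform on the cube. At that maximizer the second term is $O(\sqrt n)$ in probability. By Theorem 1.3, the maximum of the bracket is $(2\mathsf P_*+o(1))n$. This proves the first consequence.

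If $np$ is bounded, then $s=O(1)$, and any Lipschitz payoff in $A_S\sigma$ is a Lipschitz payoff in $J\sigma$. The independence number and the maximum cut are the maxima over $\sigma\in\{0,1\}^n$ of
$$\mathbf 1^\top\sigma-\tfrac12\sigma^\top A_S\sigma\qquad\text{and}\qquad(\mathbf 1-\sigma)^\top A_S\sigma,$$
respectively. This proves the second consequence. $\square$

## 6. Comparison with the Haar frame: Proof of Theorem 1.9

Put $K=\sqrt N\,OUO^\top$, and note that $U^2=I$ and $\operatorname{Tr}U=0$. The law of $K$ is unchanged if $O$ is taken Haar on $SO(N)$. We use the concentration inequality on that group [Mec19, Chapter 5]: if $f$ is 1-Lipschitz for the Frobenius norm, then
$$\mathbb P\big[|f(O)-\mathbb Ef(O)|\ge t\big]\le2e^{-cNt^2},\tag{12}$$
where $c>0$ is absolute. In particular, the entries of $K$, which are centered, are uniformly sub-Gaussian.

The first four rows of $O$ have the law of $(ZZ^\top)^{-1/2}Z$, where $Z$ is a $4\times N$ standard Gaussian matrix. Diagonalizing $U$ and applying the law of large numbers and the central limit theorem, we find that
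$$(K_{ij})_{1\le i<j\le4}\ \text{ converges in law to independent standard Gaussians.}\tag{13}$$
By the sub-Gaussian bound, all moments converge as well.

**The case $\alpha=0$.** Theorem 1.6 applies to $\sqrt N\,U$. It suffices to show that $K$ satisfies its hypotheses with high probability, since both matrices are then equivalent to $W$.

We have $\|K\|=\sqrt N$ and $\sum_yK_{xy}^2=N$. With high probability, $\max|K_{xy}|=O(\sqrt{\log N})=o(\sqrt n)$. Finally, let $E=K\circ K-\mathbf 1\mathbf 1^\top$. By exchangeability and (13),
$$\mathbb E\operatorname{Tr}E^4=N^4\,\mathbb E[E_{12}E_{23}E_{34}E_{41}]+O(N^3)=o(N^4).$$
Thus $\|E\|=o(N)$ in probability, as required.

**The case $\alpha>0$.** We use the translation ambiguity familiar from Fourier phase retrieval. Fix $\delta\in(0,\alpha/4)$ and put $q=\lfloor\delta n\rfloor$. For $q$-element sets $T,T'\subset[n]$ define
$$f_{T,T'}(J)=\sum_{i=1}^n\Big|\,|(J\mathbf 1_T)_i|-|(J\mathbf 1_{T'})_i|\,\Big| .$$
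Minimizing $f_{T,T'}(J)+n\,\mathbb 1\{T\cap T'\ne\emptyset\}$ over $T$ and $T'$ is a $(2,1)$-game.

First take $J=\sqrt{N/n}\,U_S$, and fix a non-zero $e\in\mathbb F_2^k$. By Chebyshev's inequality, with high probability $S$ contains $(\alpha/2+o(1))n$ of the $N/2$ disjoint pairs $\{x,x+e\}$. Choose $q$ of them. Let $T$ correspond to one point from each pair and $T'$ to the other. Translation by $e$ multiplies the Walsh transform by signs, so $f_{T,T'}(J)=0$. The value of the game is zero.

Now take $J=K_S/\sqrt n$, and fix $S$ and disjoint sets $T,T'$. For $i\notin T\cup T'$, orthogonal invariance shows that $((J\mathbf 1_T)_i,(J\mathbf 1_{T'})_i)$ has the law of $\sqrt{q/n}\,(K_{13},K_{23})$. At least $n/2$ indices $i$ qualify. By (13), for large $n$,
$$\mathbb Ef_{T,T'}(J)\ge c_1\sqrt{nq},$$
where $c_1>0$ is absolute.

By Cauchy–Schwarz, $f_{T,T'}$ is $4\sqrt{Nq}$-Lipschitz as a function of $O$. So (12) gives
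$$\mathbb P\Big[f_{T,T'}(J)\le\tfrac12c_1\sqrt{nq}\Big]\le2e^{-c_2n},$$
with $c_2>0$ independent of $\delta$. There are at most $e^{2\delta\log(e/\delta)n}$ pairs $T,T'$. For small $\delta$, a union bound shows that the value of the game is at least $\min\{n,\frac12c_1\sqrt{nq}\}$ with high probability. This is a positive multiple of $n$, so the two matrices are not equivalent. $\square$
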